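\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{problem}{Problem}
\newcommand{\subsec}[1]{\par\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\pf}{\par\noindent{\bf Proof:} }
\newcommand{\qed}{\nopagebreak\hfill$\blacksquare$\par\medskip}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{fin}}
\newcommand{\ufin}{\mathsf{U}_{fin}}
\newcommand{\op}{\mathcal{O}}
\newcommand{\om}{\Omega}
\newcommand{\ga}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\re}{\mathord{\upharpoonright}}
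\newcommand{\sm}{\setminus}

\begin{document}

\begin{center}
{\large\bf The Scheepers diagram can collapse to four classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Just, Miller, Scheepers and Szeptycki reduced the diagonalization
properties of open covers to a diagram of eleven classes. Under CH all
eleven are now known to be distinct for sets of reals. We determine how
far the diagram can collapse. It is consistent that exactly four classes
remain: the Menger sets, the Hurewicz sets, the totally imperfect Menger
sets, and the totally imperfect Hurewicz sets. In particular, in this
model every totally imperfect Menger set satisfies $\sone(\ga,\om)$. In
ZFC there are at least four classes, and only one grouping of the eleven
properties into four is possible. The result extends to perfectly normal
spaces, but not to all second countable $T_0$ spaces.\footnote{AMS
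Classification: 03E35, 03E17, 54D20. Key words: Menger property, Hurewicz
property, Rothberger property, $\gamma$-set, totally imperfect set,
$P$-point, Miller forcing.}
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

As in Just, Miller, Scheepers and Szeptycki \cite{JMSS}, all covers are
countable and open. We write $\op$ for the collection of covers of a space
$X$. A cover is
\begin{enumerate}
\item an {\em $\omega$-cover} (a member of $\om$) if $X$ does not belong
to it, and each finite subset of $X$ lies in one of its members;
\item a {\em $\gamma$-cover} (a member of $\ga$) if it is infinite, and
each point lies in almost all of its members.
\end{enumerate}
The property $\sone(\cA,\mathcal B)$ says that from any sequence of covers
in $\cA$ we can form a cover in $\mathcal B$ by taking one set from each
term. In $\sfin(\cA,\mathcal B)$ we take finitely many sets from each term.
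In $\ufin(\cA,\mathcal B)$ we take one finite union from each term, and we
also succeed if one of these unions is $X$. The properties
$\ufin(\ga,\op)$, $\ufin(\ga,\ga)$ and $\sone(\op,\op)$ are those of
Menger, Hurewicz and Rothberger. The sets satisfying $\sone(\om,\ga)$ are
the $\gamma$-sets of Gerlits and Nagy \cite{GN}. A space is
{\em totally imperfect} if it contains no copy of the Cantor set.

The classification in \cite{JMSS} leaves the eleven properties listed in
figure~\ref{four}. With the implications between them they form the
Scheepers diagram. Assuming CH, that paper ruled out all further
implications but two. Peng \cite{Pe} settled those two (see also
\cite{Ts2}): the Hurewicz property implies $\sfin(\ga,\om)$, while under
CH $\ufin(\ga,\om)$ does not. So there can be eleven different classes.

Problem 3 of \cite{JMSS} raises the question of what survives in ZFC.
Some arrows are known to be consistently reversible for sets of reals. In
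Laver's model \cite{La} every Rothberger set is countable, and hence a
$\gamma$-set. Zdomskyy \cite{Zd1} showed that under
$\mathfrak u<\mathfrak g$ Menger sets satisfy $\ufin(\ga,\om)$ and
Rothberger sets are Hurewicz. He later showed \cite{Zd2} that in the
Miller model finite products of Menger sets are Menger, so that Menger
sets satisfy $\sfin(\om,\om)$. We find the least possible number of
classes.

\begin{figure}[ht]
\[
\begin{array}{ccc}
\fbox{$\begin{array}{c}\ufin(\ga,\ga)\end{array}$}
&\longrightarrow&
\fbox{$\begin{array}{cc}\ufin(\ga,\om)&\ufin(\ga,\op)\\
\sfin(\om,\om)&\sfin(\ga,\om)\end{array}$}\\[5mm]
\big\uparrow&&\big\uparrow\\[3mm]
\fbox{$\begin{array}{cc}\sone(\ga,\ga)&\sone(\op,\op)\\
\sone(\om,\ga)&\sone(\om,\om)\end{array}$}
&\longrightarrow&
\fbox{$\begin{array}{cc}\sone(\ga,\om)&\sone(\ga,\op)\end{array}$}
\end{array}
\]
\caption{The eleven properties in four groups\label{four}}
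\end{figure}

\begin{main}\label{A}
\mbox{}
\begin{enumerate}
\item It is relatively consistent with ZFC that any two properties in the
same box of figure~\ref{four} are equivalent for all perfectly normal
spaces, and in particular for all metrizable spaces.
\item In ZFC, the eleven properties define at least four classes of sets
of reals. If they define exactly four, then they are grouped as in
figure~\ref{four}.
\end{enumerate}
\end{main}

The consistency statement follows from a description of the classes.

\begin{main}\label{B}
It is relatively consistent with ZFC that
$\mathfrak u=\omega_1<\mathfrak g=\mathfrak c=\omega_2$ and the following
hold for subsets of $2^\omega$.
\begin{enumerate}
\item The product of two Menger sets is Menger.
\item Every totally imperfect Menger set satisfies $\sone(\ga,\om)$ and
has strong measure zero.
\item Every totally imperfect Hurewicz set is a $\gamma$-set of
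cardinality at most $\omega_1$.
\end{enumerate}
\end{main}

The first statement is Zdomskyy's theorem, transferred to a new model. The
cardinality bound in the third was proved for the Miller model by Haberl,
Szewczak and Zdomskyy \cite{HSZ2}, by way of universally meager sets. The
second and third statements fail under CH, since there are then totally
imperfect Hurewicz sets which map continuously onto the Cantor set
\cite{SWZ}. For questions about totally imperfect Menger sets and
$\sone(\ga,\op)$, see \cite[Section 8.2]{HSZ1}.

Our model is a countable support iteration of forcings which preserve
$P$-points. Section~\ref{tools} contains the preservation lemmas.
Section~\ref{ideals} introduces two forcings which add selectors for
Menger sets. One of them uses closed sets which we call deep, and is what
yields $\sone(\ga,\op)$. Section~\ref{hulls} introduces a forcing which
adds a $\sigma$-compact superset of a Hurewicz set. We prove
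Theorem~\ref{B} in section~\ref{model}. In section~\ref{count} we prove
Theorem~\ref{A} and show that it needs some separation axiom.

\section{Preservation lemmas}\label{tools}

We regard each zero-dimensional compact metrizable space as a closed
subset of $2^\omega$. A {\em hull} of a set is a $\sigma$-compact superset
of it. The Menger and Hurewicz properties are preserved by closed subsets,
continuous images, countable unions, and products with compact spaces.
Menger subsets of $\omega^\omega$ are not dominating, and Hurewicz subsets
are bounded. We also use these known facts.
\begin{itemize}
\item[(F1)] A subset of $2^\omega$ is Hurewicz iff every $G_\delta$ set
containing it contains a hull of it \cite[Theorem 5.7]{JMSS}.
\item[(F2)] A separable metrizable space satisfies $\sfin(\om,\om)$ iff
all its finite powers are Menger \cite[Theorem 3.9]{JMSS}.
\item[(F3)] The Cantor set is Hurewicz and satisfies $\sfin(\om,\om)$, but
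not $\sone(\ga,\op)$ \cite[Section 2]{JMSS}.
\item[(F4)] A union of fewer than $\mathfrak g$ Menger subsets of
$2^\omega$ is Menger. If $\mathfrak u<\mathfrak g$, then every Rothberger
subset of $2^\omega$ is Hurewicz \cite{Zd1}.
\item[(F5)] Miller forcing preserves $P$-points \cite{Mi}. So does every
countable support iteration of proper forcings which preserve $P$-points
\cite{BS}.
\end{itemize}

\subsec{Approximation by countable sets}

A countable set $D\subseteq2^\omega$ will always come with a
representation as an increasing union of finite sets $D_n$. For increasing
$r\in\omega^\omega$ and for $u\subseteq\omega$, define the compact sets
\[
W_n(D,r)=\{x:(\exists d\in D_n)\ x\re r(n)=d\re r(n)\},\qquad
W_u(D,r)=\bigcap_{n\in u}W_n(D,r).
\]
A {\em fan} in $D$ at $d\in D$ is a sequence $(a_l:l\in\omega)$ of finite
subsets of $D$ such that each neighborhood of $d$ contains almost all
$a_l$. A convergent sequence is a special case. A set $D^*$
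{\em respects} the fan if either $d\notin D^*$ or $a_l\subseteq D^*$ for
infinitely many $l$.

\begin{lemma}\label{thin}
Suppose that $D_0\neq\emptyset$ and that countably many fans in $D$ are
given. For every $r$ and every nonprincipal ultrafilter $\cV$ there is
$u\in\cV$ such that $D\cap W_u(D,r)$ is nonempty and respects all these
fans.
\end{lemma}
\pf
Choose $0=n_0<n_1<\cdots$ so that each of the first $j$ fans has a term
$a_l\subseteq D_{n_{j+1}}$, with $l\geq j$, whose members agree with the
limit $d$ of that fan up to $r(n_j)$. Let $u\in\cV$ be the union of the
intervals $[n_j,n_{j+1})$ over all $j$ of one parity. Then
$D_0\subseteq W_u(D,r)$.

Suppose that $d\in W_u(D,r)$ and that $j$ is large and of the other
parity. The term chosen at step $j$ lies in $W_n(D,r)$ for
$n\in u\cap n_j$, because $d$ does. It lies in $W_n(D,r)$ for
$n\geq n_{j+1}$, because it is contained in $D_n$.
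\qed

Say that a forcing {\em has centers} if the following holds for every
$H\subseteq2^\omega$, every name $\dot x$ for an element of $2^\omega$,
and every condition $p$.
\begin{quote}
There is a countable $D$, contained in $H$ or disjoint from $H$, such that
for every $r$ and every nonprincipal ultrafilter $\cV$ there are $u\in\cV$
and an extension of $p$ forcing $\dot x\in W_u(D,r)$.
\end{quote}

\begin{lemma}\label{ppoint}
A proper forcing which has centers preserves $P$-points.
\end{lemma}
\pf
Let $H$ be a $P$-point and $\dot x$ a name for a subset of $\omega$.
Passing to complements if necessary, assume $D\subseteq H$. Take $w\in H$
and an increasing $\rho$ such that $w\sm\rho(n)\subseteq d$ for all
$d\in D_n$. Let $\cV$ be the image of $H$ under a map which sends
$[\rho(n),\rho(n+1))$ to $n$, and let $r(n)=\rho(n+1)$. For $u\in\cV$,
every member of $W_u(D,r)$ contains the set
$w\cap\bigcup_{n\in u}[\rho(n),\rho(n+1))$, which is in $H$. So $H$
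generates an ultrafilter in the extension. By properness this is a
$P$-point.
\qed

The next lemma is a form of the weak Laver property of Zapletal
\cite{Za2}.

\begin{lemma}\label{slalom}
Let $V\models\mathrm{CH}$, and let $V'$ be an extension in which every
$P$-point of $V$ generates an ultrafilter. In $V$, let $\cV$ be a
$P$-point and $(I_n:n\in\omega)$ a sequence of finite sets. For every
$f\in V'\cap\prod_nI_n$ there are $u\in\cV$ and $S\in V$ such that
$S(n)\subseteq I_n$ and $|S(n)|\leq n+1$ for all $n$, and $f(n)\in S(n)$
for $n\in u$.
\end{lemma}
\pf
Work in $V$. For a subset $A$ of $\Sigma=\{(n,a):a\subseteq I_n\}$, let
$2^{-w_A(n)}$ be the proportion of subsets of $I_n$ which belong to the
section $A_n$. Call $A$ positive if $\lim_{\cV}w_A(n)/(n+1)=0$. If a
positive set is split in two, then one of the parts is positive.

Let $A^0\supseteq A^1\supseteq\cdots$ be positive. Choose decreasing sets
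$u_i\in\cV$ with empty intersection such that $w_{A^i}(n)\leq(n+1)/(i+1)$
on $u_i$. Let $u'\subseteq u_0$ be a pseudointersection of them in $\cV$.
Put $A_n=A^i_n$ for $n\in u'\cap(u_i\sm u_{i+1})$, and $A_n=\emptyset$ for
$n\notin u'$. Then $A$ is a positive pseudointersection of the $A^i$. So by
CH there is a $P$-point on $\Sigma$ which consists of positive sets.

Some member $A$ of this $P$-point is contained in, or disjoint from,
$\{(n,a):f(n)\in a\}$. Let $u=\{n:w_A(n)\leq n+1\}$. For $n\in u$ let
$S(n)$ be $\bigcap A_n$ in the first case and $I_n\sm\bigcup A_n$ in the
second. Then $f(n)\in S(n)$ and $|S(n)|\leq w_A(n)$. Let $S$ be empty
elsewhere.
\qed

The idea of the following lemma comes from Laver \cite{La} and Zdomskyy
\cite{Zd2}. Here we assume only that the later extension preserves
$P$-points.

\begin{lemma}\label{miller}
Let $V\models\mathrm{CH}$, let $\cU$ be a $P$-point of $V$, and let $m$ be
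a Miller real over $V$. Let $V'\supseteq V[m]$ be an extension in which
every $P$-point of $V[m]$ generates an ultrafilter. For each
$x\in V'\cap2^\omega$ there is $D\in V$, with $|D_n|\leq(n+1)2^n$, such
that for every increasing $r\in V$ we have $x\in W_u(D,r)$ for some
$u\in\cU$.
\end{lemma}
\pf
We identify increasing sequences with their ranges. Put
$\varphi(n)=|m\cap n|$. Apply Lemma~\ref{slalom} over $V[m]$ to the
$P$-point generated by $\varphi(\cU)$ and the function $f(i)=x\re m(i)$.
We get $S\in V[m]$, and we list each $S(i)\subseteq2^{m(i)}$ in length
$i+1$, padding if necessary.

By the usual fusion, the generic filter contains a tree $T$ with the
following two properties for each splitting node $s$. For each immediate
successor $s^\frown k$, the part of $T$ through $s^\frown k$ decides the
list $S(|s|)$ to be $(\sigma_{s,k,l}:l\leq|s|)$. Also, $\sigma_{s,k,l}$
converges to some $d_{s,l}\in2^\omega$ as $k\to\infty$. Let $D_n$ consist
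of the $d_{s,l}$ with $s\subseteq n$.

Fix $r\in V$ and a Miller tree $T'\subseteq T$ with first splitting node
$s_0$. Choose $n_0<n_1<\cdots$ with $s_0\subseteq n_0$ as follows. Each
splitting node $s\subseteq n_j$ of $T'$ is to have a proper extension
$t(s,j)$, splitting in $T'$, whose new entries lie in $[n_j,n_{j+1})$ and
whose first new entry $k$ satisfies
\[
d_{s,l}\re r(n_j)\subseteq\sigma_{s,k,l}\quad\mbox{for all }l\leq|s|.
\]
Let $u\in\cU$ be the union of the intervals $[n_j,n_{j+1})$ with $j$ of one
parity. Starting at $s_0$, the moves $s\mapsto t(s,j)$ with $j$ of the
other parity generate a Miller tree $T''\subseteq T'$.

By density, $m$ is a branch of such a $T''$. For $n\in u$, the set
$s=m\cap n$ is then a node from which $m$ makes a move $t(s,j)$ with
$n_j>n$. If also $f(\varphi(n))\in S(\varphi(n))$, then
$x\re r(n)=d_{s,l}\re r(n)$ for some $l$. Both conditions on $n$ hold on a
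set in $\cU$.
\qed

\subsec{Tame forcing}

The property defined here will bound the size of Hurewicz sets. A
{\em grid} consists of an increasing $h\in\omega^\omega$, a partition of
$\omega$ into consecutive finite intervals $J_p$, and sequences
$\sigma_n\in2^{h(n+1)}$. It determines the $\sigma$-compact set
\[
\Theta=\{x\in2^\omega:\mbox{for almost all $p$ there is $n\in J_p$ with }
\sigma_n\subseteq x\}.
\]
A function $\nu$ is {\em slow on} $J_p$ if $\nu(h(n))\leq h(n+1)$ for all
$n\in J_p$. A countable elementary submodel $N$ of a large $H(\theta)$ is
{\em slow} if each $\nu\in N\cap\omega^\omega$ is slow on infinitely many
$J_p$. Any given $N$ is slow if $h$ grows fast enough, whatever the rest
of the grid is.

A forcing $\bP$ is {\em tame} if for every grid and every slow $N$ with
$\bP\in N$, each condition in $N$ has an $N$-generic extension which
forces that $N[G]$ is slow and $N[G]\cap\Theta\subseteq N$. Tame forcings
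are proper.

We call the following subsets of $\bP\cap N$ {\em requirements}. Here
$j\in\omega$, and $\dot\nu,\dot x\in N$ are names for elements of
$\omega^\omega$ and $2^\omega$.
\begin{itemize}
\item[(R1)] The trace on $N$ of a dense open set belonging to $N$.
\item[(R2)] The conditions which, for some $p\geq j$, force that $\dot\nu$
is slow on $J_p$.
\item[(R3)] The conditions which either decide $\dot x$ completely or, for
some $p\geq j$, force $\sigma_n\not\subseteq\dot x$ for all $n\in J_p$.
\end{itemize}
To prove tameness it is enough to force that $G$ meets all requirements.

\begin{lemma}\label{dense}
If $N$ is slow, then every requirement is dense in $\bP\cap N$.
\end{lemma}
\pf
For (R1) use elementarity. For (R2), take in $N$ a decreasing sequence of
conditions which interprets $\dot\nu$ as some $\nu\in N$, and use that
$\nu$ is slow on infinitely many $J_p$.

For (R3), suppose that no extension of the given condition decides
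$\dot x$. Then the possible initial segments of $\dot x$ form a perfect
tree in $N$. Take $\nu\in N$ such that each node of length $n$ has two
extensions of length $\nu(n)$, and take $p\geq j$ with $\nu$ slow on
$J_p$. Going through $J_p$ in order, we find a node of length
$h(\max J_p+1)$ which extends no $\sigma_n$ with $n\in J_p$. Some
extension in $N$ forces this node to be an initial segment of $\dot x$.
\qed

\begin{lemma}\label{iterate}
A countable support iteration of tame forcings is tame.
\end{lemma}
\pf
Fix a grid and a slow model $M$ containing the iteration. Call
$M[G_\beta]$ good if it is slow and $M[G_\beta]\cap\Theta\subseteq M$. We
add one clause to the inductive proof of properness (see \cite{Ab}). Let
$\beta\leq\gamma$ be in $M$. Suppose that $q\in\bP_\beta$ is $M$-generic
and forces that $M[G_\beta]$ is good, that $\dot p\in\bP_\gamma\cap M$,
and that $\dot p\re\beta\in G_\beta$. We show by induction on $\gamma$
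that there is an $M$-generic $q^+\in\bP_\gamma$ with $q^+\re\beta=q$ which
forces that $\dot p\in G_\gamma$ and that $M[G_\gamma]$ is good.

For $\gamma=\delta+1>\beta$, use the induction hypothesis up to $\delta$,
and then tameness of the last iterand with $N=M[G_\delta]$.

For limit $\gamma>\beta$, let $\beta=\beta_0<\beta_1<\cdots$ be cofinal in
$M\cap\gamma$. List in type $\omega$ the dense open subsets of
$\bP_\gamma$ in $M$ and the pairs $(\dot\nu,j)$ and $(\dot x,j)$ in $M$.
Start with $q_0=q$ and $\dot p_0=\dot p$. The condition $q_n$ forces that
$M[G_{\beta_n}]$ is slow, so Lemma~\ref{dense} applies to this model and
the quotient $\bP_\gamma/G_{\beta_n}$. Let $\dot p_{n+1}$ name an
extension of $\dot p_n$ in the quotient which lies in the requirement
given by the $n$-th item. It is in $M$, since $q_n$ is $M$-generic. The
induction hypothesis gives an $M$-generic $q_{n+1}\in\bP_{\beta_{n+1}}$
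with $q_{n+1}\re\beta_n=q_n$ which forces that
$\dot p_{n+1}\re\beta_{n+1}\in G_{\beta_{n+1}}$ and that
$M[G_{\beta_{n+1}}]$ is good.

As usual, $q^+=\bigcup_nq_n$ forces every $\dot p_n$ into $G_\gamma$. So
it is $M$-generic and forces that $M[G_\gamma]$ is slow. It also forces
that each element of $M[G_\gamma]\cap\Theta$ lies in some
$M[G_{\beta_n}]$, and hence in $M$.
\qed

For a $\sigma$-ideal $I$ on a Polish space, $\bP_I$ is the set of Borel
sets outside $I$, ordered by inclusion. It adds a point $\dot g$ which
lies in exactly those ground model Borel sets that belong to the generic
filter. If $\bP_I$ is proper, then each real of the extension is the image
of $\dot g$ under a ground model Borel function. See \cite[Chapter 2]{Za1}.
The next proof is that of properness in \cite[Section 4.1]{Za1}, with more
dense sets.

\begin{lemma}\label{closedtame}
If $I$ is $\sigma$-generated by closed sets, then $\bP_I$ is tame. In
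particular, Miller forcing is tame.
\end{lemma}
\pf
Let $N$ be slow, let $B\in\bP_I\cap N$, and list the requirements as
$\cD_n$. It suffices to show that the Borel set
$B^*=B\cap\bigcap_n\bigcup\cD_n$ is not in $I$. Let closed sets $F_n\in I$
be given. Every positive set has positive intersection with some basic
open set disjoint from $F_n$. So we can choose
$B\supseteq B_0\supseteq B_1\supseteq\cdots$ with $B_n\in\cD_n$ and
$B_n\cap F_n=\emptyset$. This sequence is generic over $N$, and its
generic point lies in $B^*\sm\bigcup_nF_n$.

Miller forcing is dense in $\bP_I$ for the $\sigma$-ideal generated by the
compact subsets of the Baire space \cite[Section 21.F]{Ke}.
\qed

\section{Full sets and deep sets}\label{ideals}

In this section $K$ is one of the compact spaces
\[
K_h=\prod_n2^{h(n)}\quad(\mbox{where }h(n)\geq1),\qquad
K_\infty=(\omega+1)^\omega .
\]
A point of $K_h$ chooses one basic open set of each prescribed size. A
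point of $K_\infty$ chooses at most one member from each of a sequence of
enumerated covers. We let $\Lambda$ be a zero-dimensional compact
metrizable space, and $\pi:K\times\Lambda\to K$ the projection.

A node of the tree of a closed set $P\subseteq K_h$ is {\em full} if all
its possible immediate successors are in that tree. A nonempty closed set
is {\em full} if each of its nodes has a full extension. Trees of this
kind were used by Goldstern, Judah and Shelah \cite{GJS}.

For a compact $P\subseteq K_\infty\times\Lambda$ put
\[
\partial_mP=\{(g,\lambda):g(m)=\omega\}\cap
\overline{\{(g,\lambda)\in P:g(m)<\omega\}}.
\]
A family $\cP$ of nonempty compact sets is a {\em deep family} if, for each
$P\in\cP$, every nonempty relatively open subset of $P$ contains some
$P'\in\cP$ such that $P'\subseteq\partial_mP$ for some $m$. A set is
{\em deep} if it belongs to a deep family. Taking $\Lambda$ to be a point
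defines the deep subsets of $K_\infty$.

The deep sets themselves form a deep family. The space $K_\infty$ is deep,
because the sets obtained from it by fixing finitely many coordinates form
a deep family. Since $\pi[\partial_mP]\subseteq\partial_m\pi[P]$,
projections of deep sets are deep. By making one choice for each basic
open set and iterating, we see that each deep $P$ belongs to a countable
deep family in which every other member is contained in some
$\partial_mP$.

Call a subset of $K$ {\em rich} if it is full (for $K=K_h$) or deep (for
$K=K_\infty$). In both cases:
\begin{itemize}
\item a nonempty relatively clopen subset of a rich set is rich;
\item a nonempty closed set is rich if each of its nonempty relatively
open subsets contains a rich set.
\end{itemize}
Let $I$ be $\sigma$-generated by the closed sets which have no rich
subset, and write $\bP_K$ for $\bP_I$. It is tame by
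Lemma~\ref{closedtame}.

By the Baire category theorem, a dense $G_\delta$ subset of a rich set is
a condition. By a theorem of Solecki \cite{So}, an analytic set outside a
$\sigma$-ideal generated by closed sets contains a $G_\delta$ set outside
that ideal. If we remove from this $G_\delta$ set its relatively open
subsets that lie in $I$, then what is left has rich closure. Borel
functions are continuous on dense $G_\delta$ sets. Hence, given a name for
an element of $\Lambda$, every condition has an extension $B$ such that
\begin{itemize}
\item[$(*)$] $B$ is a dense $G_\delta$ subset of a rich set, and
$q:B\to\Lambda$ is continuous,
\end{itemize}
where $B$ forces that the name equals $q(\dot g)$.

\begin{lemma}\label{lift}
If $K=K_\infty$ and $(*)$ holds, then the closure of the graph of $q$ is
deep.
\end{lemma}
\pf
We show that these closures form a deep family. Let $E$ be one of them,
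and let $P=\pi[E]=\overline B$. By continuity of $q$, each nonempty
relatively open subset of $E$ contains a nonempty set $E\cap\pi^{-1}[O]$
with $O$ clopen. Take $m$ and a deep $P'\subseteq O\cap\partial_mP$. By
compactness, $\partial_mE$ projects onto $\partial_mP$. For $g\in P'$ let
$q'(g)$ be the lexicographically least $\lambda$ with
$(g,\lambda)\in\partial_mE$. This Borel function is continuous on a dense
$G_\delta$ subset of $P'$. The closure of its graph over that subset is
contained in $\partial_mE\cap\pi^{-1}[O]$.
\qed

The {\em test sets} are the following closed subsets of $K$:
\[
\begin{array}{ll}
\{g\in K_h:(\forall n)\ g(n)\neq f(n)\}&\mbox{for }f\in K_h,\\[1mm]
\{g\in K_\infty:(\forall m)\ g(m)\leq f(m)\mbox{ or }g(m)=\omega\}&
\mbox{for }f\in\omega^\omega .
\end{array}
\]
A nonempty $G_\delta$ set $\Pi\subseteq K\times\Lambda$ is {\em wide} if
$\Pi\cap\pi^{-1}[T]$ is nowhere dense in $\Pi$ for every test set $T$. The
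test sets cover $K$, so a wide set has no isolated points. Deep sets are
wide, because near a point of $\partial_mP$ the $m$-th coordinate takes
arbitrarily large finite values on $P$. If $K=K_h$ and $(*)$ holds, then
each nonempty relatively open part of the graph of $q$ is wide, because a
test set has no full node.

\begin{lemma}\label{centers}
Assume $(*)$, and let $H\subseteq K\times\Lambda$. There is a countable
$D$, contained in $H$ or disjoint from $H$, with the following property.
For every $r$ and every nonprincipal ultrafilter $\cV$ there are $u\in\cV$
and a condition $B'\subseteq B$ such that $(g,q(g))\in W_u(D,r)$ for all
$g\in B'$.

If $H$ has no wide subset, then $D$ can be taken disjoint from $H$.
\end{lemma}
\pf
In each case we define $D$ and countably many fans in it. Given $r$ and
$\cV$, we take $u$ from Lemma~\ref{thin} and put $D^*=D\cap W_u(D,r)$.

\medskip\noindent Case 1. $K=K_h$.

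Shrinking $B$ to a dense $G_\delta$ subset, assume that each of its points
passes through infinitely many full nodes of $\overline B$. If the
complement of $H$ is dense in the graph of $q$, let $D$ be a countable
dense subset of the graph which misses $H$. This is what happens if $H$
has no wide subset. Otherwise intersect $B$ with a clopen set so that the
graph lies in $H$, and let $D$ be any countable dense subset of the graph.

For $(g,q(g))\in D$, let $a_l$ contain one point of $D$ above each
immediate successor of the $l$-th full node on $g$. This is a fan, since
$q$ is continuous. As $D^*$ respects these fans,
$P^*=\overline{\pi[D^*]}$ is full. The set $B'=B\cap P^*$ contains
$\pi[D^*]$, so it is a dense $G_\delta$ subset of $P^*$. By continuity,
the graph of $q$ over $B'$ lies in $\overline{D^*}\subseteq W_u(D,r)$.

\medskip\noindent Case 2. $K=K_\infty$.

Let $E$ be the closure of the graph of $q$. It is deep by
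Lemma~\ref{lift}. Suppose first that each nonempty relatively open subset
of $E$ contains a deep subset of some $H\cap\partial_mE$. Then $E$ belongs
to a countable deep family $\cP$ whose other members lie in $H\cap E$. In
this case put $H'=H$.

Otherwise, intersecting $B$ with a clopen set, we may assume that no
$H\cap\partial_mE$ has a deep subset. This is what happens if $H$ has no
wide subset. Let $\cP$ be a countable deep family containing $E$ in which
every other member lies in some $\partial_mE$. Let $H'$ be the complement
of $H$.

Either way $H'$ meets every member of $\cP$. It is therefore dense in
every member. Choose a countable $D\subseteq H'\cap E$ such that $D\cap P$
is dense in $P$ for each $P\in\cP$. Write $B=\bigcap_nO_n$ with $O_n$
open. For each $P\in\cP$ and $d\in D\cap P$, fix the following sequences
converging to $d$:
\begin{itemize}
\item[(a)] a sequence of points $d_l\in D\cap P_l$, where $P_l\in\cP$ lies
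within distance $2^{-l}$ of $d$ and inside some $\partial_mP$;
\item[(b)] for each $m$ with $d\in\partial_mP$, a sequence in $D\cap P$
whose terms have finite $m$-th coordinate;
\item[(c)] for each $n$, a sequence in $D\cap\pi^{-1}[O_n]$.
\end{itemize}
These are our fans. Put $P^*=\overline{D^*\cap P}$ for $P\in\cP$. By (b),
if $P'\subseteq\partial_mP$ with $P,P'\in\cP$, then
$(P')^*\subseteq\partial_m(P^*)$. Together with (a), this shows that the
nonempty sets $P^*$ form a deep family. So $E^*$ and $\pi[E^*]$ are deep.
By (c), $B'=B\cap\pi[E^*]$ is a dense $G_\delta$ subset of $\pi[E^*]$. For
$g\in B'$ the only point of $E$ above $g$ is $(g,q(g))$. Hence this point
lies in $E^*\subseteq W_u(D,r)$.
\qed

Apply the lemma with $\Lambda=2^\omega$ to sets of the form $K\times H$,
and project $D$ to the second coordinate. This shows that $\bP_K$ has
centers, so $\bP_K$ preserves $P$-points. The last sentence of the lemma
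will be used through the following fact.

\begin{lemma}\label{nowide}
Let $X\subseteq2^\omega$ be a totally imperfect Menger set. Let
$L\subseteq K\times2^\omega$ be a Borel set such that each section
$\{g:(g,x)\in L\}$, $x\in2^\omega$, is contained in a test set. Suppose
that $R=L\cap(K\times X)$ is closed in $K\times X$. Then
\[
H=\{(g,\bar y)\in K\times(2^\omega)^\omega:(\exists i)\ (g,y_i)\in R\}
\]
has no wide subset.
\end{lemma}
\pf
Let $\Pi$ be wide. Relate $(g,\bar y)$ to $(g',\bar y')$ if $(g',y_i)\in L$
for some $i$. This is a Borel relation on $\Pi$, and each point is related
to a meager set of points. By the theorems of Kuratowski--Ulam and
Mycielski \cite[8.41, 19.1]{Ke}, there is a Cantor set $C\subseteq\Pi$ in
which no two distinct points are related.

The set $B_i=\{(g,\bar y)\in C:(g,y_i)\in R\}$ is homeomorphic to a closed
subset of $C\times X$, so it is Menger. By the choice of $C$, the map
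$(g,\bar y)\mapsto y_i$ is a continuous injection of $B_i$ into $X$. So
$B_i$ is totally imperfect.

Every Cantor set $C'\subseteq C$ has a Cantor subset missing $B_i$. To see
this, remove from $C'$ a countable dense set disjoint from $B_i$, and
identify the rest with $\omega^\omega$. There $B_i\cap C'$ is not
dominating, so it misses $\prod_n\{f(n),f(n)+1\}$ for some $f$. A
decreasing sequence of Cantor sets now gives a point of $C$ outside every
$B_i$. This point is in $\Pi\sm H$.
\qed

\section{Adding a hull}\label{hulls}

The forcing in this section is modeled on the Miller forcing associated
with a filter, studied by Guzm\'an and Kalajdzievski \cite{GK}. We cannot
assume that the powers of our Hurewicz sets are Hurewicz. We use instead
the following lemma, which recasts the one-coordinate-at-a-time argument
by which Peng \cite{Pe} derived $\sfin(\ga,\om)$ from the Hurewicz
property.

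\begin{lemma}\label{peng}
Let $X_0,\dots,X_k\subseteq2^\omega$ be Hurewicz. Suppose that for each
$m$ the open set $G_m$ contains $X_0\times A^m_1\times\dots\times A^m_k$,
where $A^m_i$ is a hull of $X_i$. Then there are hulls $A_i$ of $X_i$ such
that $A_0\times\dots\times A_k\subseteq\bigcap_mG_m$.
\end{lemma}
\pf
Choose $A_0,\dots,A_k$ in turn. At step $i$, consider the set of $x$ such
that for all $m$
\[
A_0\times\dots\times A_{i-1}\times\{x\}\times
A^m_{i+1}\times\dots\times A^m_k\subseteq G_m .
\]
Its complement is the projection of a $\sigma$-compact set, so it is a
$G_\delta$ set. It contains $X_i$, by the hypothesis if $i=0$ and by the
previous step otherwise. By (F1) it contains a hull $A_i$ of $X_i$.
\qed

\subsec{Large families}

Fix $\dd=(Y,Z,Q,(C_i:i\in\omega))$, where
\begin{itemize}
\item $Y$ and $Z$ are nonempty Hurewicz subsets of $2^\omega$;
\item $Q\subseteq2^\omega\times2^\omega$ is closed and disjoint from
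$Y\times Z$, and the section $Q_y$ is empty for some $y\in Y$;
\item each $C_i$ is a clopen subset of $2^\omega$.
\end{itemize}
For a nonempty finite $t\subseteq\omega$ put $C_t=\bigcap_{i\in t}C_i$. Say
that $t$ {\em separates} $(E,F)$ if $E\cap C_t=\emptyset$ and
$F\subseteq C_t$. A family $\cA$ of such sets $t$ {\em separates} $(E,F)$
if it has members with arbitrarily large minimum which do.

The family $\cA$ is {\em large} if for every $k$ there is a hull $A$ of
$Z$ such that $\cA$ separates $(E,F)$ whenever $E=Q_y$ for some $y\in Y$,
$F\subseteq A\sm E$, and $1\leq|F|\leq k$. We then call $A$ a
{\em $k$-witness}. The family is {\em very large} if the same holds with
$E$ ranging over finite unions of the sets $Q_y$, $y\in Y$. We call $\dd$
a {\em datum} if the family of all singletons is large, and we assume this
from now on.

\begin{lemma}\label{select}
Given large families $\cA_m$, there are finite sets $a_m\subseteq\cA_m$,
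whose members have minimum above $m$, such that $\bigcup_{m\in J}a_m$ is
large for every infinite $J$. Also, countably many large families have a
common $k$-witness for each $k$.
\end{lemma}
\pf
Let $\Delta^k_m$ be the compact set of those $(y,z_1,\dots,z_k)$ for which
every $(y,z_i)$ has distance at least $2^{-m}$ from $Q$. Let $G^k_m$ be
the union of the complement of $\Delta^k_m$ with the open sets
\[
\{y:Q_y\cap C_t=\emptyset\}\times(C_t)^k
\qquad(t\in\cA_m,\ \min t>m).
\]
It contains $Y\times A^k$ for any $k$-witness $A$ for $\cA_m$. By
Lemma~\ref{peng} there are hulls $B_k$ of $Y$ and $A_k$ of $Z$ such that
$B_k\times(A_k)^k\subseteq\bigcap_mG^k_m$. Write this product as an
increasing union of compact sets $\Sigma^k_m$. Choose a finite $a_m$ such
that, for each $k\leq m$, the displayed open sets with $t\in a_m$ cover
$\Sigma^k_m\cap\Delta^k_m$.

If $y\in Y$, $F\subseteq A_k\sm Q_y$ and $1\leq|F|\leq k$, then for almost
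all $m$ some member of $a_m$ separates $(Q_y,F)$. This proves the first
assertion. For the second, list each family infinitely often.
\qed

Since $E=\emptyset$ is allowed, common witnesses give the following rule.
\begin{itemize}
\item[$(\dagger)$] If $\cA$ is very large and $\cA_t$ is large for each
$t\in\cA$, then
$\{t\cup t':t\in\cA,\ t'\in\cA_t,\ \max t<\min t'\}$ is very large.
\end{itemize}

\begin{lemma}\label{split}
If $\cA_0\cup\cA_1$ is very large, then so is $\cA_0$ or $\cA_1$.
\end{lemma}
\pf
Suppose that both fail. Then they fail for a common $k$. Let $A$ be a hull
as in the definition of very large for $\cA_0\cup\cA_1$ and $2k$. Let
$\Phi_j$ be the set of pairs $(E,F)$ not separated by $\cA_j$, where $E$ is
a finite union of sets $Q_y$ with $y\in Y$, $F\subseteq A\sm E$, and
$1\leq|F|\leq k$. By (F1), given any $\sigma$-compact set disjoint from
$Z$, each $\Phi_j$ has a pair whose second entry misses that set.

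Choose countably many $(E_i,F_i)\in\Phi_0$ such that every clopen set
which contains the second entry of a pair in $\Phi_0$ contains some $F_i$.
Take $(E',F')\in\Phi_1$ with $F'\cap\bigcup_iE_i=\emptyset$. The second
entry of some pair in $\Phi_0$ misses the compact set $E'$, so some $F_i$
misses $E'$. Now $E_i\cup E'$ and $F_i\cup F'$ are disjoint. Hence
$\cA_0\cup\cA_1$ separates them, and so does one of $\cA_0$ and $\cA_1$.
This contradicts $(E_i,F_i)\in\Phi_0$ or $(E',F')\in\Phi_1$.
\qed

\subsec{The forcing $\bP(\dd)$}

For finite subsets of $\omega$, write $s\sqsubset t$ if $s$ is a proper
initial segment of $t$. For $S\subseteq[\omega]^{<\omega}$ put
\[
S(s)=\{t\sm s:t\in S,\ s\sqsubset t\},\qquad
S_s=\{t\in S:s\sqsubseteq t\}.
\]
A condition of $\bP(\dd)$ is a nonempty $S\subseteq[\omega]^{<\omega}$
such that $S(s)$ is large for every $s\in S$. The order is inclusion.
Since $\dd$ is a datum, $[\omega]^{<\omega}$ is a condition. We say that
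$S$ has {\em stem} $s$ if $s\in S=S_s$.

In a condition, each $S(s)$ is very large. Indeed, take a common
$k$-witness for all the $S(t)$, and avoid finitely many sets $Q_y$ by
successive extensions.

\begin{lemma}\label{generic}
The union $w$ of the stems of conditions in the generic filter is
infinite. The $\sigma$-compact set $\bigcup_n\bigcap_{i\in w\sm n}C_i$
contains $Z$ and is disjoint from $Q_y$ for every $y\in Y$.
\end{lemma}
\pf
If $S$ has stem $s$ and $z\in Z$, then
$\{t\in S:z\in C_i\mbox{ for all }i\in t\sm s\}$ is a condition; to see
this, add $z$ to the sets $F$. Given $y\in Y$ and $n$, there is $t\in S$
with $s\sqsubset t$, $\min(t\sm s)>n$ and $C_{t\sm s}\cap Q_y=\emptyset$.
The last equality is absolute. The lemma follows by density.
\qed

\begin{lemma}\label{dich}
Let $S$ be a condition and $\cS\subseteq S$. Either $\cS(s)$ is very large
for every $s\in S$, or $S\sm\cS$ contains a condition.
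\end{lemma}
\pf
Let $S'$ be the set of $s\in S$ for which $\cS(s)$ is not very large. For
$s\in S'$, the family $(S\sm S')(s)$ is not very large, by $(\dagger)$. So
$(S'\sm\cS)(s)$ is very large, by Lemma~\ref{split}. Thus $S'\sm\cS$ is a
condition unless $S'$ is empty.
\qed

We build conditions by the following {\em scheme}. Start with a node $s$,
and let $b(s)$ bound its elements. When a node $t$ has been produced,
assign to it large families $\cA^t_m$, and take finite sets
$a^t_m\subseteq\cA^t_m$ from Lemma~\ref{select}. Retain infinitely many
nonempty $a^t_m$, so that the numbers occurring in each of them exceed
$b(t)$ and exceed those occurring in the earlier ones. The {\em children}
of $t$ are the sets $t\cup c$ with $c$ in a retained $a^t_m$. For such a
child, $b(t\cup c)$ is the largest number occurring in $a^t_m$.

The set $S^*$ of all nodes produced is a condition with stem $s$. It has
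the following property.
\begin{itemize}
\item[$(\ddagger)$] If $t\sqsubset v$ are in $S^*$ and
$\min(v\sm t)>b(t)$, then $v$ is a proper descendant of $t$.
\end{itemize}
This is clear for $t=s$. Suppose that $t$ is a child of $t^-$ arising from
$a^{t^-}_m$. By induction, $v$ descends from $t^-$. The number
$\min(v\sm t^-)$ shows that it does so through a child $t'$ arising from
the same $a^{t^-}_m$. Both $t$ and $t'$ equal $v\cap[0,b(t)]$, so $t=t'$.

\begin{lemma}\label{fusion}
Let $\cT$ be a set of conditions with stems, and let
$\cD_n\subseteq\cT$ for $n\in\omega$. Suppose that for each $n$ and each
$T\in\cT$ with stem $t$, the set $\cS$ of stems of members of $\cD_n$
below $T$ has $\cS(t)$ large. Then each $T\in\cT$ has an extension $S^*$,
with the same stem, such that for every $n$, every extension of $S^*$ has
a node $v$ for which $S^*_v$ is contained in a member of $\cD_n$. In
particular, $S^*$ forces that the generic filter meets every $\cD_n$.
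\end{lemma}
\pf
Run the scheme, attaching to each node $t$ a condition $T^t\in\cT$ with
stem $t$, and starting with $T$. If $t$ is in generation $n$, choose its
children among the stems of members of $\cD_n$ below $T^t$, and attach
those members to them. All descendants of $t$ lie in $T^t$. So
$(\ddagger)$ gives $S^*_v\subseteq T^t$ for each child $v$ of $t$. Again by
$(\ddagger)$, every extension of $S^*$ has nodes in arbitrarily late
generations.
\qed

By Lemma~\ref{dich}, the hypothesis holds if $\cT$ is the set of all
conditions with stems and each $\cD_n$ is the trace on $\cT$ of a dense
open set. Say that $S$ {\em reads} a name $\dot x$ for an element of
$\omega^\omega$ if, for each $n$, every extension of $S$ has a node $t$
such that $S_t$ decides $\dot x\re n$. Thus every condition with a stem has
an extension with the same stem which reads $\dot x$.

Suppose that $S$ reads a name $\dot x$ for an element of $2^\omega$. By
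Lemmas~\ref{dich} and~\ref{split} and K\"onig's lemma, for each $s\in S$
there is $x_s\in2^\omega$ such that all the families
\[
\cA^s_m=\{t\sm s:t\in S,\ s\sqsubset t,\
S_t\Vdash\dot x\re m=x_s\re m\}
\]
are very large. Any initial segment of $\dot x$ decided by $S_t$ is an
initial segment of $x_t$.

\begin{lemma}\label{hullcenters}
$\bP(\dd)$ has centers.
\end{lemma}
\pf
Let $S$ read $\dot x$, and let $H\subseteq2^\omega$. Run the scheme with
the families $\cA^s_m$ just defined, obtaining $S^*\subseteq S$. By
$(\ddagger)$, for each $s\in S^*$ we have $x_t\to x_s$ as
$\min(t\sm s)\to\infty$ with $s\sqsubset t\in S^*$. By Lemma~\ref{dich}
there is a condition $S'\subseteq S^*$ such that $D=\{x_t:t\in S'\}$ is
contained in $H$ or disjoint from $H$.

For $s\in S'$ apply Lemma~\ref{select} to the constant sequence $S'(s)$.
The sets $\{x_{s\cup c}:c\in a_m\}$ form a fan at $x_s$. Given $r$ and
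$\cV$, take $u$ from Lemma~\ref{thin} for these fans. Then
$S''=\{t\in S':x_t\in W_u(D,r)\}$ is a condition. Since $S$ reads
$\dot x$, the condition $S''$ forces each initial segment of $\dot x$ to
be an initial segment of some $x_t$ with $t\in S''$. So it forces
$\dot x$ into the closed set $W_u(D,r)$.
\qed

\begin{lemma}\label{hulltame}
$\bP(\dd)$ is tame.
\end{lemma}
\pf
Fix a grid and a slow model $N$, where we may assume $\dd\in N$. Let $\cT$
be the set of conditions in $N$ which have stems. Fix $T\in\cT$ with stem
$t$, and a requirement $\cD$. Let $\cS$ be the set of stems of members of
$\cD$ below $T$. By Lemma~\ref{fusion} it suffices to show that $\cS(t)$
is large. For (R1), this follows from Lemma~\ref{dich} and elementarity.

For (R2) and (R3), choose $S\subseteq T$ in $N$ with stem $t$ which reads
the name involved. Fix $k$. Working in $N$, we find a $k$-witness $A$ for
$S(t)$, written as an increasing union of compact sets $A_n$, and a
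function $\mu$ with the following property. Let $s\in S$, $s\subseteq n$,
$F\subseteq A_n$ and $1\leq|F|\leq k$. Call $v\in S$ a {\em step} if
$s\sqsubset v\subseteq\mu(n)$ and $F\subseteq C_{v\sm s}$. Then:
\begin{itemize}
\item in case (R2), some step $v$ has $S_v\Vdash\dot\nu(n)\leq\mu(n)$;
\item in case (R3), for each $\tau\in2^{\mu(n)}$, some step $v$ either has
$S_v\Vdash\tau\not\subseteq\dot x$, or is the stem of an extension of $S$
which decides $\dot x$.
\end{itemize}

In case (R2), for each $s$ and $n$ the sets $v\sm s$ such that
$s\sqsubset v$ and $S_v$ decides $\dot\nu(n)$ form a large family. Let $A$
be a common $k$-witness for these families and $S(t)$. Since $(A_n)^k$ is
compact, for each $s\subseteq n$ finitely many $v$ serve all $F$. This
gives $\mu(n)$.

In case (R3), let $\cS^s$ be the set of $v\in S$ such that either $S_v$
decides an initial segment of $\dot x$ incompatible with $x_s$, or $v$ is
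the stem of an extension of $S$ forcing $\dot x=x_s$. This set meets every
extension of $S$, so $\cS^s(s)$ is large by Lemma~\ref{dich}. Let $A$ be a
common $k$-witness for $S(t)$, all $\cS^s(s)$ and all $\cA^s_m$. For
$s\subseteq n$, finitely many members of $\cS^s(s)$ serve all $F$. Let $m$
bound the lengths of the incompatible segments which they provide.
Finitely many members of $\cA^s_m$ also serve all $F$. Take $\mu(n)$ above
all these numbers $m$ and above the elements of all the sets chosen. If
$\tau\re m=x_s\re m$, then a step of the first kind works. Otherwise a
step of the second kind works.

Now leave $N$. Let $y\in Y$ and $F\subseteq A\sm Q_y$, with
$1\leq|F|\leq k$. Choose $s\in S$ such that $s\sm t$ separates $(Q_y,F)$
and has minimum as large as we wish. Since $N$ is slow, there is $p\geq j$
such that $\mu$ is slow on $J_p$, $s\subseteq h(\min J_p)$, and
$F\subseteq A_{h(\min J_p)}$. Starting from $s$, take one step for each
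$n\in J_p$ in turn, from a subset of $h(n)$ to a subset of
$\mu(h(n))\leq h(n+1)$. In case (R2) the step forces
$\dot\nu(h(n))\leq h(n+1)$. In case (R3) use $\tau=\sigma_n\re\mu(h(n))$,
and stop if we reach the stem of a condition which decides $\dot x$. The
last node $v$ is in $\cS$, by elementarity, and $v\sm t$ separates
$(Q_y,F)$. So $A$ is a $k$-witness for $\cS(t)$.
\qed

By Lemma~\ref{ppoint}, $\bP(\dd)$ preserves $P$-points.

\section{The model}\label{model}

Assume GCH in $V$. Let $(\bP_\alpha,\dot\bQ_\alpha:\alpha<\omega_2)$ be a
countable support iteration in which each iterand is Miller forcing, some
$\bP_K$, or some $\bP(\dd)$. Write $V_\alpha$ for the intermediate models.
The iterands are proper and have size continuum. So the iteration is
$\omega_2$-cc, each $V_\alpha$ with $\alpha<\omega_2$ satisfies CH, and
$\mathfrak c=\omega_2$ in $V_{\omega_2}$. Each set of at most $\omega_1$
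reals belongs to an intermediate model.

Split the ordinals of cofinality $\omega_1$ into $\omega_2$ stationary
sets. By the usual bookkeeping, assign a tail of one of these sets to each
of the following: Miller forcing, the space $K_\infty$, each space $K_h$,
and each tuple $\dd$ which appears in an intermediate model. At a stage
$\alpha$ in that tail use the corresponding forcing, computed in
$V_\alpha$. For $\dd$ we do this only if $\dd$ is a datum in $V_\alpha$. At
all remaining stages, including all successor stages, use Miller forcing.

Each $V_{\omega_2}$ over $V_\alpha$ is an extension by a countable support
iteration of such forcings. By (F5) and Lemma~\ref{iterate}, this
iteration preserves $P$-points and is tame.

We use the standard reflection property of these iterations (see
\cite{BS}). Given finitely many subsets $X_i$ of $H(\omega_1)$ in
$V_{\omega_2}$, for all $\alpha$ of cofinality $\omega_1$ in some club we
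have $X_i\cap V_\alpha\in V_\alpha$ and
\[
(H(\omega_1)^{V_\alpha},\in,(X_i\cap V_\alpha)_i)\prec
(H(\omega_1)^{V_{\omega_2}},\in,(X_i)_i).
\]
We say that such an $\alpha$ {\em reflects} the sets $X_i$. Being Menger,
Hurewicz, totally imperfect, of strong measure zero, or a datum is
expressible in these structures.

From now on we work in $V_{\omega_2}$. Fix a $P$-point $\cU$ of $V$. It has
size $\omega_1$ and generates an ultrafilter, so $\mathfrak u=\omega_1$.
We always count $\cU$ among the sets reflected. We have
$\mathfrak g=\omega_2$ by Blass's argument \cite{Bl}: at a Miller stage
which reflects a groupwise dense family, the generic real belongs to that
family. So (F4) applies.

Say that $x$ is {\em $(D,r)$-near} if $x\in W_u(D,r)$ for some $u\in\cU$.

\begin{lemma}\label{far}
If $X$ is Menger and the countable set $D$ is disjoint from $X$, then for
some $r$ no point of $X$ is $(D,r)$-near.
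\end{lemma}
\pf
For $x\in X$ let $f_x(n)$ be the least $k$ such that $x\re k\neq d\re k$
for all $d\in D_n$. The map $x\mapsto f_x$ is continuous. Let $e_u$ be the
increasing enumeration of $u$. By (F4), the set
$\{f_x\circ e_u:x\in X,\ u\in\cU\}$ is Menger, so it is not dominating.
Take an increasing $r$ which witnesses this. For all $x$ and $u$ there is
$k$ with $f_x(e_u(k))\leq r(k)\leq r(e_u(k))$. Hence $x\notin W_u(D,r)$.
\qed

\subsec{Menger sets}

The first theorem adapts the argument of Zdomskyy \cite{Zd2}.

\begin{theorem}\label{product}
The product of two Menger subsets of $2^\omega$ is Menger.
\end{theorem}
\pf
We first show that if $Y$ and $Z$ are disjoint Menger sets, then $Z$ is
covered by $\omega_1$ compact sets disjoint from $Y$. Let $\alpha$ be a
Miller stage which reflects $Y$ and $Z$. For $z\in Z$,
Lemma~\ref{miller} gives $D\in V_\alpha$ such that $z$ is $(D,r)$-near for
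every $r\in V_\alpha$. Represent $D\cap Z$ and $D\sm Z$ by the finite sets
$D_n\cap Z$ and $D_n\sm Z$. By Lemma~\ref{far} and reflection, there is
$r\in V_\alpha$ such that no point of $Z$ is $(D\sm Z,r)$-near and no point
of $Y$ is $(D\cap Z,r)$-near. Since $\cU$ generates an ultrafilter,
$z\in W_u(D\cap Z,r)$ for some $u\in\cU$. This compact set misses $Y$ and
is coded in $V_\alpha$. There are only $\omega_1$ such codes.

Now let $X$ and $Z$ be Menger, and let $G\supseteq X\times Z$ be a
$G_\delta$ set. The set
$Y=\{z:(\exists x\in X)\ (x,z)\notin G\}$ is Menger and disjoint from $Z$.
Let $A\supseteq Z$ be a union of $\omega_1$ compact sets which miss $Y$.
Then $X\times Z\subseteq X\times A\subseteq G$, and $X\times A$ is Menger
by (F4). Given a sequence of covers of $X\times Z$ by open subsets of
$2^\omega\times2^\omega$, apply this to the intersection of their unions.
\qed

\begin{lemma}\label{miss}
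Let $K$, $X$, $L$ and $R$ be as in Lemma~\ref{nowide}. Then there is
$g\in K$ such that $(g,x)\notin L$ for all $x\in X$.
\end{lemma}
\pf
Choose $\alpha$ reflecting $X$ such that $L$ is coded in $V_\alpha$ and
$\bQ_\alpha=\bP_K$. Let $g$ be the generic point added at stage $\alpha$,
and suppose that $(g,x)\in R$. Put $\ell_n=(n+1)2^n$. Since
$\bQ_{\alpha+1}$ is Miller forcing, Lemma~\ref{miller} gives a sequence
$\bar y\in V_{\alpha+1}$ such that for every $r'\in V_{\alpha+1}$,
\begin{equation}\label{close}
\{n:(\exists i<\ell_n)\ x\re r'(n)=y_i\re r'(n)\}
\mbox{ contains a member of }\cU.
\end{equation}

Fix in $V_\alpha$ a $\bP_K$-name for $\bar y$. Below any condition there
are $B$ and $q$ as in $(*)$ for this name. Apply Lemmas~\ref{nowide}
and~\ref{centers} in $V_\alpha$ to $X\cap V_\alpha$. They give a countable
$D$ as in Lemma~\ref{centers} such that the finite sets
\[
\widehat D_n=\{(g',y'_i):(g',\bar y')\in D_n,\ i<\ell_n\}
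\]
are disjoint from $R$. The set $R$ is Menger. By Lemma~\ref{far} and
reflection, there is $r\in V_\alpha$ such that no point of $R$ is
$(\widehat D,r)$-near. By uniform continuity there is $r'\in V_\alpha$
such that, for all $g'$, $\bar y'$, $x'$ and $i<\ell_n$,
\[
(g',\bar y')\in W_n(D,r')\ \mbox{ and }\ x'\re r'(n)=y'_i\re r'(n)
\quad\Longrightarrow\quad(g',x')\in W_n(\widehat D,r).
\]
By the choice of $D$, some extension of $B$ forces that
$(\dot g,q(\dot g))$ is $(D,r')$-near.

By genericity, $(g,\bar y)$ is $(D,r')$-near for some such $D$, $r$ and
$r'$. Together with (\ref{close}), this makes $(g,x)$ a
$(\widehat D,r)$-near point of $R$, a contradiction.
\qed

\begin{theorem}\label{menger}
Every totally imperfect Menger set $X\subseteq2^\omega$ has strong measure
zero and satisfies $\sone(\ga,\om)$.
\end{theorem}
\pf
Given $h$, apply Lemma~\ref{miss} to $K_h$ and
$L=\{(g,x):(\forall n)\ g(n)\neq x\re h(n)\}$. We get $g$ such that every
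$x\in X$ extends some $g(n)$. So $X$ has strong measure zero.

Next let $\gamma$-covers $\{X\sm F^m_n:n\in\omega\}$, $m\in\omega$, be
given, enumerated without repetition, with each $F^m_n$ closed in
$2^\omega$. Let $L$ consist of the pairs $(g,x)\in K_\infty\times2^\omega$
such that for every $m$:
\begin{itemize}
\item $x\in F^m_n$ for only finitely many $n$;
\item if $g(m)<\omega$, then $x\in F^m_{g(m)}$.
\end{itemize}
This set is Borel, and each of its sections $\{g:(g,x)\in L\}$ is contained
in a test set. The first clause holds on all of $X$ and the second is a
closed condition, so $L\cap(K_\infty\times X)$ is closed in
$K_\infty\times X$. Take $g$ from Lemma~\ref{miss}. The sets
$X\sm F^m_{g(m)}$ with $g(m)<\omega$ cover $X$. Thus $X$ satisfies
$\sone(\ga,\op)$.

Each power $X^k$ is Menger by Theorem~\ref{product}. It is totally
imperfect, since a Cantor set in $X^k$ would have an uncountable compact
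projection. So $X^k$ satisfies $\sone(\ga,\op)$. Given a sequence of
$\gamma$-covers of $X$, discard $X$ from each of them, and split the
sequence into infinitely many subsequences. From the $k$-th subsequence
select sets whose $k$-th powers cover $X^k$. The sets selected form an
$\omega$-cover of $X$.
\qed

\subsec{Hurewicz sets}

\begin{lemma}\label{size}
Every totally imperfect Hurewicz set $X\subseteq2^\omega$ has cardinality
at most $\omega_1$.
\end{lemma}
\pf
By Theorem~\ref{menger}, $X$ has strong measure zero. Let $\alpha$ reflect
$X$, and put $X_\alpha=X\cap V_\alpha$. Every hull of $X_\alpha$ coded in
$V_\alpha$ contains $X$. Suppose that $X\neq X_\alpha$. Then, over
$V_\alpha$, some condition of the remaining iteration forces that a name
$\dot x$ is a new real which lies in all these hulls.

Work in $V_\alpha$. Take a countable elementary submodel $N$ containing
the iteration, the condition and the name. Take $h$ growing so fast that
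$N$ is slow for every grid with this $h$. Applying strong measure zero on
each of infinitely many disjoint infinite sets of indices, choose
$\sigma_n\in2^{h(n+1)}$ such that each $x\in X_\alpha$ extends infinitely
many $\sigma_n$. The sets $\{n:\sigma_n\subseteq x\}$, $x\in X_\alpha$,
form a continuous image of a Hurewicz set, so their enumerations are
bounded. Hence there is an interval partition $(J_p)$ such that each of
these sets meets almost all $J_p$.

For this grid, $\Theta$ is a hull of $X_\alpha$. By tameness, some
extension of our condition forces $N[G]\cap\Theta\subseteq N$. It thus
forces $\dot x\in N$, a contradiction.
\qed

\begin{lemma}\label{axiom}
For every datum $\dd$ with $|Y|,|Z|\leq\omega_1$ there is an infinite $w$
such that $\bigcup_n\bigcap_{i\in w\sm n}C_i$ contains $Z$ and misses every
$Q_y$, $y\in Y$.
\end{lemma}
\pf
The tuple $\dd$ belongs to an intermediate model. By reflection, it is a
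datum at one of the stages assigned to it. Apply Lemma~\ref{generic} at
that stage. The conclusion is absolute.
\qed

\begin{lemma}\label{box}
Let $X_1,\dots,X_k\subseteq2^\omega$ be nonempty Hurewicz sets of
cardinality at most $\omega_1$. Every $G_\delta$ set containing
$X_1\times\dots\times X_k$ contains a product of hulls of the $X_i$.
\end{lemma}
\pf
For $k=1$ this is (F1). Let $k=2$, and let $G\supseteq X_1\times X_2$ be
open. Let $Q$ be its complement. Add an isolated point to the first
coordinate space, with empty section of $Q$, and let $Y$ be $X_1$ together
with this point. Let $Z=X_2$, and let $(C_i)$ list every clopen set
infinitely often. This is a datum, with $2^\omega$ as a witness.
Lemma~\ref{axiom} gives a hull $A$ of $X_2$ with $X_1\times A\subseteq G$.
Lemma~\ref{peng} now gives the assertion for $G_\delta$ sets.

For $k>2$, the set $X'=X_1\times\dots\times X_{k-1}$ is Hurewicz, by
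induction and (F1). Let $G\supseteq X'\times X_k$ be a $G_\delta$ set. The
case of two factors gives a hull $A$ of $X_k$ with
$X'\times A\subseteq G$. Apply the induction hypothesis to the $G_\delta$
set $\{x:\{x\}\times A\subseteq G\}$.
\qed

\begin{theorem}\label{gamma}
Every totally imperfect Hurewicz set $X\subseteq2^\omega$ is a
$\gamma$-set.
\end{theorem}
\pf
We may assume $X\neq\emptyset$. By \cite{GN} it is enough to find a
$\gamma$-cover inside a given $\omega$-cover. Let $(C_i)$ list, each
infinitely often, the clopen sets whose trace on $X$ lies in a member of
that cover. For each $k$ the open set $\bigcup_i(C_i)^k$ contains $X^k$. By
Lemmas~\ref{size} and~\ref{box}, it contains $A^k$ for some hull $A$ of
$X$. So we get a datum by taking $Z=X$, $Q=\emptyset$, and a singleton for
$Y$.

Take $w$ from Lemma~\ref{axiom}. For $i\in w$ choose a member $U_i$ of the
cover which contains $C_i\cap X$. Each point of $X$ lies in $U_i$ for
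almost all $i\in w$. Since no $U_i$ equals $X$, infinitely many of these
sets are distinct, and they form a $\gamma$-cover.
\qed

Theorems~\ref{product}, \ref{menger} and~\ref{gamma} and Lemma~\ref{size}
together prove Theorem~\ref{B}.

\section{Counting the classes}\label{count}

\noindent{\bf Proof of Theorem~\ref{A}(1):}
Work in the model of section~\ref{model}. In view of the implications of
the diagram \cite{JMSS}, we have to show three things: the Menger property
implies $\sfin(\om,\om)$; $\sone(\ga,\op)$ implies $\sone(\ga,\om)$; and
each of $\sone(\op,\op)$ and $\sone(\ga,\ga)$ implies $\sone(\om,\ga)$.

First let $X\subseteq[0,1]^\omega$. If $X$ is Menger, then so is its
preimage under a continuous map of $2^\omega$ onto $[0,1]^\omega$. By
Theorem~\ref{product}, all finite powers of $X$ are Menger. Now use (F2).

Suppose that $X$ satisfies $\sone(\ga,\op)$. By (F3), every continuous
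metrizable image of $X$ is totally imperfect. Applying this to distance
functions shows that $X$ is zero-dimensional. So $X$ is homeomorphic to a
totally imperfect Menger subset of $2^\omega$, and it satisfies
$\sone(\ga,\om)$ by Theorem~\ref{menger}. If in addition $X$ satisfies
$\sone(\ga,\ga)$ or $\sone(\op,\op)$, then it is Hurewicz, in the latter
case by (F4). Then it satisfies $\sone(\om,\ga)$ by Theorem~\ref{gamma}.

In a perfectly normal space every open set is a cozero set. So any
countably many open sets are preimages of open sets under a single
continuous map into $[0,1]^\omega$. Hence such a space has one of the
eleven properties iff all its continuous images in $[0,1]^\omega$ have it.
\qed

\noindent{\bf Proof of Theorem~\ref{A}(2):}
We use the least cardinalities of sets failing the properties, computed in
\cite[Section 4]{JMSS}. They equal $\mathfrak d$ for the properties on the
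right of figure~\ref{four}. On the left they equal $\mathfrak p$,
$\mathfrak b$ or $\mathsf{cov}(\mathcal M)$, and each of these is at most
the reaping number $\mathfrak r$.

Suppose first that $\mathfrak r<\mathfrak d$. Then properties on the left
differ from properties on the right. By (F3), properties in the top row
differ from those in the bottom row. So there are at least four classes,
and if there are exactly four, then they are the four boxes.

Suppose now that $\mathfrak d\leq\mathfrak r$. The proof of
\cite[Theorem 2.1]{STZ} gives a set which is $\mathfrak d$-concentrated on
a countable subset and fails $\ufin(\ga,\om)$. Such a set satisfies
$\sone(\ga,\op)$ \cite[Section 1]{Ts1}. By a theorem of Chaber and Pol
(see \cite{TZ}) there is a non-Hurewicz set of reals all of whose finite
powers are Menger. It satisfies $\ufin(\ga,\om)$ by (F2). These two sets
and the Cantor set distinguish the five properties $\sone(\ga,\ga)$,
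$\sone(\ga,\op)$, $\ufin(\ga,\ga)$, $\ufin(\ga,\om)$ and
$\ufin(\ga,\op)$.
\qed

\subsec{Spaces without separation}

Theorem~\ref{A}(1) covers all regular hereditarily Lindel\"of spaces. It
cannot hold for all Lindel\"of spaces. The example is the well-known ideal
of sets of polynomial growth, with a coarse topology.

\begin{theorem}
In ZFC there is a second countable $T_0$ space which satisfies
$\sone(\ga,\ga)$ but not $\sone(\op,\op)$.
\end{theorem}
\pf
Partition $\omega$ into sets $I_n$ with $|I_n|=2^n$. Put
\[
X_j=\{x\subseteq\omega:(\forall n)\ |x\cap I_n|\leq(n+2)^j\},\qquad
X=\bigcup_jX_j .
\]
Give $X$ the topology generated by the sets $U_i=\{x\in X:i\notin x\}$.
Open sets are closed under taking subsets.

We claim that almost all members of a $\gamma$-cover contain $X_j$.
Otherwise there are distinct members $O_k$ and points
$x_k\in X_j\sm O_k$. Passing to a subsequence, assume that
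$x_k\cap I_n=x_n\cap I_n$ whenever $k\geq n$. Then
$\bigcup_kx_k\in X_{j+1}$, and this point lies in no $O_k$, a
contradiction. So, given a sequence of $\gamma$-covers, we can choose from
the $j$-th one a new set containing $X_j$. This proves $\sone(\ga,\ga)$.

Every element of $X$ is coinfinite, so
$\{U_i:i\in\bigcup_{n\geq m}I_n\}$ is a cover for each $m$. Suppose that
$U_{i_m}$ is chosen from the $m$-th cover. The set $\{i_m:m\in\omega\}$
has at most $n+1$ elements in $I_n$. So it is a point of $X$, and it is
not covered.
\qed

We do not know what happens between these two classes of spaces.

\begin{problem}
Is it consistent that the eleven properties, for countable covers, define
exactly four classes of regular Lindel\"of spaces?
\end{problem}


\end{document}
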